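# Fluctuations of distances in ultra-small spatial random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatial random graphs whose degrees follow a power law with exponent $\tau\in(2,3)$. The class contains the hyperbolic random graph, geometric inhomogeneous random graphs, continuum scale-free percolation, the soft Boolean model and the age-dependent random connection model.

In the ultra-small regime of these models, the graph distance between two typical vertices was known up to an error $o(\log\log N)$. We determine it exactly: with high probability, it is an explicit function of $\log N$ and of the growth constants of the two neighbourhoods. Consequently its fluctuations are tight. We identify their limit laws along subsequences and show that no centring gives convergence along the full sequence.

*Subject classifications.* Primary 05C80; secondary 60K35, 60D05.

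## 1 Introduction

Many real networks combine power-law degrees, very short distances and a large number of triangles. Spatial random graphs reproduce all three features by giving each vertex a position and a weight, and favouring edges between vertices that are close or heavy. The best known example is the hyperbolic random graph [21]. For suitable parameters such graphs are *ultra-small*, meaning that typical distances are of order $\log\log N$.

For the configuration model, which has no geometry, van der Hofstad, Hooghiemstra and Znamenski [14] went well beyond this order of magnitude. Their idea is that a neighbourhood grows doubly exponentially, with a random constant in the exponent that is essentially decided in the first few generations. The distance between two vertices is then a function of their two constants. They obtain the constants, and the continuity of their law, from Davies' theorem on branching processes with infinite mean [4].

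In this paper we carry that idea over to spatial graphs. Here neighbourhoods are not trees, even in the local limit, so Davies' theorem is unavailable. We prove a replacement for it and deduce the law of the distance throughout the ultra-small regime of the class defined below.

We define the model in Section 1.1, state the results in Section 1.2, compare them with earlier work in Section 1.3, and treat the hyperbolic random graph in Section 1.4.

### 1.1 Model definition

Fix $d\ge1$, $\tau\in(2,3)$, $\sigma\in[0,1]$ and $\alpha\in(1,\infty]$. Put
$$J(w,w')=(w\vee w')(w\wedge w')^\sigma,\qquad \rho_\alpha(t)=1\wedge t^{-\alpha},\qquad \rho_\infty=\mathbf 1_{[0,1]}.$$
Let $\mathbb X_N$ be either the $d$-dimensional torus of volume $N$ or $\mathbb R^d$, with the supremum distance $|\cdot|$.

The *Poisson vertices* $u=(x_u,w_u)$ of $G_N$ form a Poisson process on $\mathbb X_N\times[1,\infty)$ with intensity $dx\,f_N(w)\,dw$. We add two *roots* $o_1,o_2$ at deterministic positions $0$ and $x_N$, where $|x_N|^d=N^{1+o(1)}$. Their weights are independent, with density proportional to $f_N$. Given the vertices, each pair $u,v$ is joined independently with probability $p_N(x_u-x_v,w_u,w_v)$, which is symmetric in $u,v$.

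**Assumption 1.1.** There is $A\ge1$ such that, for all large $N$:

(a) $f_N(w)\le Aw^{-\tau}$ for all $w$, and $f_N(w)\ge A^{-1}w^{-\tau}$ for $w\le N/A$.

(b) $A^{-1}\rho_\alpha\big(A|x|^d/J(w,w')\big)\le p_N(x,w,w')\le A\rho_\alpha\big(|x|^d/(AJ(w,w'))\big)$.

(c) Moreover, $f_N\to f$ and $p_N\to p$ almost everywhere, where $f,p$ satisfy (a) and (b) with $N=\infty$.

Let $G$ be the graph on $\mathbb R^d$ built from $f$ and $p$, with a single root $o$ at the origin. It has finite mean degree because $\alpha>1$ and $\tau>2$.

The value $\sigma=1$ covers the hyperbolic random graph, continuum scale-free percolation [6], and geometric inhomogeneous random graphs [2] with Pareto weights and a convergent connection function. The value $\sigma=\tau-2$ covers the age-dependent random connection model [9], and $\sigma=0$ covers the soft Boolean model [10]. For the interpolating kernel $J$, see [19].

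### 1.2 Main results

Let $H_N$ be the graph distance between $o_1$ and $o_2$, with $H_N=\infty$ if they are not connected. Write
$$\theta=\tau-2,\qquad s_1=\sigma,\qquad s_2=1/\alpha,\qquad \kappa=\max\big\{s_1/\theta,\ \sqrt{s_2/\theta}\,\big\}. \tag{1.1}$$
We impose Assumption 1.1 throughout, and we assume $\kappa>1$ except in Corollary 1.4(ii). Let $t_N$ and $\omega_N$ be the integer part and the fractional part of $\log\log N/(2\log\kappa)$.

**Theorem 1.2 (Fluctuations of the distance).** *There are $q>0$ and integer-valued random variables $(R_\omega)_{\omega\in[0,1]}$ such that $\mathbb P(H_N<\infty)\to q^2$ and, uniformly in $l\in\mathbb Z$,*
$$\mathbb P(H_N=4t_N+l\mid H_N<\infty)=\mathbb P(R_{\omega_N}=l)+o(1).$$

The laws of the $R_\omega$ are given in Theorem 1.6. We first record two consequences.

**Corollary 1.3 (Convergence along subsequences only).** *Condition on $H_N<\infty$. Along any subsequence on which $\omega_N\to\omega$, the variable $H_N-4t_N$ converges in distribution to $R_\omega$. There is no deterministic sequence $c_N$ for which $H_N-c_N$ converges in distribution.*

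**Corollary 1.4 (Tightness and the ultra-small regime).**

(i) *Conditionally on $H_N<\infty$, the sequence $H_N-2\log\log N/\log\kappa$ is tight.*

(ii) *If instead $\kappa\le1$, then $H_N/\log\log N\to\infty$ in probability.*

To describe $R_\omega$ we need our substitute for Davies' theorem. Let $M_k$ be the logarithm of the largest weight within graph distance $k$ of $o$ in $G$.

**Theorem 1.5 (Growth of the neighbourhood).** *Almost surely, the limits*
$$Y_0=\lim_{k\to\infty}\kappa^{-2k}M_{2k},\qquad Y_1=\lim_{k\to\infty}\kappa^{-2k-1}M_{2k+1}$$
*exist and are finite. Both are positive if the component of $o$ is infinite, which has probability $q>0$, and both vanish otherwise. Neither has an atom in $(0,\infty)$. If $\kappa=\sigma/\theta$, then $Y_0=Y_1$.*

Put $\mathbf Y=(Y_0,Y_1)$. For any vector $\mathbf y=(y_0,y_1)$ we read the index of $y_k$ modulo 2, and we compare vectors coordinatewise. Define
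$$\Phi_r(a,a')=(a\vee a')+s_r(a\wedge a'),\qquad r=1,2.$$
Given $\mathbf y,\mathbf y'\in(0,\infty)^2$ and $L>0$, set $h=L/(1+\theta)$. Call $(i,j,r)\in\mathbb Z^2\times\{1,2\}$ *feasible* if
$$\Phi_r(\kappa^iy_i\wedge h,\ \kappa^jy'_j\wedge h)>L, \tag{1.2}$$
and let
$$D(\mathbf y,\mathbf y',L)=\min\{i+j+r:\ (i,j,r)\text{ is feasible}\}. \tag{1.3}$$
Set $D=\infty$ if $\mathbf y$ or $\mathbf y'$ is zero. Informally, the roots reach two hubs in $i$ and $j$ steps, $h$ is the largest useful log-weight, and (1.2) says that $r$ further edges can join the hubs.

**Theorem 1.6 (The exact distance and the limit laws).** *The graphs $G_N$ can be coupled with two independent copies $\mathbf Y^{(1)},\mathbf Y^{(2)}$ of $\mathbf Y$ so that*
$$\mathbb P\big(H_N=D(\mathbf Y^{(1)},\mathbf Y^{(2)},\log N)\big)\to1. \tag{1.4}$$
*The law of $R_\omega$ is that of $D(\mathbf Y^{(1)},\mathbf Y^{(2)},\kappa^{2\omega})$, conditioned on both vectors being non-zero.*

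We note some properties of $D$. Let $r_*=1$ if $\kappa=\sigma/\theta$ and $r_*=2$ otherwise, and put
$$g=\kappa^{r_*}=s_{r_*}/\theta>1.$$
The triple $(i,j,r_*)$ is feasible for large $i,j$. Every feasible triple satisfies
$$s_r>\theta,\qquad \kappa^iy_i>\theta h,\qquad \kappa^jy'_j>\theta h. \tag{1.5}$$
So (1.3) is a finite integer. It is non-increasing in $\mathbf y,\mathbf y'$ and unchanged when all three arguments are multiplied by one constant. Hence it is non-decreasing in $L$. Shifting $i$ and $j$ by 2 gives
$$D(\mathbf y,\mathbf y',\kappa^2L)=D(\mathbf y,\mathbf y',L)+4. \tag{1.6}$$

**Remark 1.7.** For $\sigma=1$ we have $\kappa=1/\theta$ and $Y_0=Y_1$, and the limit law has the same form as in the configuration model [14]:
$$D\big((y,y),(y',y'),L\big)>k\iff\min_{i+j=k-1}(\kappa^iy+\kappa^jy')\le L.$$
Indeed, only $r=1$ matters, and at a minimising pair the ratio of the two terms lies in $[\theta,1/\theta]$. If their sum exceeds $L$, the pair is therefore feasible. Otherwise both terms are at most $h$, every other pair has a term at most $\theta h$, and no pair is feasible.

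### 1.3 Related work

The leading term in Corollary 1.4(i) is known for the standard models. For $\sigma=1$ it is due to Abdullah, Bode and Fountoulakis [1] for the hyperbolic random graph, and to Bringmann, Keusch and Lengler [2] for geometric inhomogeneous random graphs. For scale-free percolation on the lattice [5], which we do not treat, it is due to van der Hofstad and Komjáthy [16]. They also bound the spatial extent of neighbourhoods doubly exponentially, with rates $(1\pm\varepsilon)\kappa$.

For $\sigma\le\tau-2$, Gracar, Grauer and Mörters [10] found the ultra-small regime and the leading term, following an upper bound of Hirsch and Mönch [13] for spatial preferential attachment. The lower bound in [10] also allows dependent edges.

These results leave an error $o(\log\log N)$. To our knowledge, even tightness was open in each of these spatial models, and the leading constant had not been determined for $\tau-2<\sigma<1$. Without geometry, the limit law for the configuration model is in [14], and tightness for preferential attachment is in [18].

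Besides the strategy of [14], we use several existing devices. Paths through increasingly heavy vertices appear in [23], and light connecting vertices in [8, 17]. Truncated path counting is developed in [7]. The decomposition of a path at its weight records, with a Catalan count for the pieces in between, comes from [11, 10]. Local limits of spatial graphs are studied in [15, 20].

The new ingredients are a crossing estimate that loses only a constant factor per step, the argument excluding atoms, and an optimisation over paths that matches the upper bound to the last edge.

### 1.4 The hyperbolic random graph

Fix $\xi\in(1/2,1)$ and $\nu>0$, and let $\mathsf R=2\log(N/\nu)$. Place $N$ independent points in the hyperbolic plane, with uniform angles and with radii $\varrho\in[0,\mathsf R]$ of density proportional to $\sinh(\xi\varrho)$. Join two points if their hyperbolic distance is at most $\mathsf R$.

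Rescale the angles to a circle of length $N$ and put $w=e^{(\mathsf R-\varrho)/2}$. Then
$$f_N(w)=2\xi w^{-2\xi-1}\,\frac{1-(\nu w/N)^{4\xi}}{(1-e^{-\xi\mathsf R})^2},\qquad 1\le w\le N/\nu.$$
Two points with $\varrho+\varrho'\le\mathsf R$, that is $ww'\ge N/\nu$, are always adjacent. Otherwise the hyperbolic law of cosines shows that they are adjacent exactly when
$$\sin^2\frac{\pi|x|}{N}\le\Big(\frac{\nu ww'}{N}\Big)^2\cdot\frac{1-e^{-(\mathsf R+\varrho-\varrho')}}{1-e^{-2\varrho}}\cdot\frac{1-e^{-(\mathsf R-\varrho+\varrho')}}{1-e^{-2\varrho'}}.$$
Here $\varrho\le\mathsf R+\varrho-\varrho'\le2\varrho$, and symmetrically. So the last two fractions lie in $[1/2,1]$, and they tend to 1 for fixed weights. Adjacency thus follows from $|x|\le\nu ww'/(2\pi)$ and implies $|x|\le\nu ww'/2$. Assumption 1.1 holds with
$$d=1,\quad\sigma=1,\quad\alpha=\infty,\quad\tau=2\xi+1,\quad p=\mathbf 1\{|x|\le\nu ww'/\pi\}.$$
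Hence $\kappa=1/(2\xi-1)$. By Remark 4.4 below, Theorem 1.2 and its corollaries apply to two uniformly chosen vertices of this graph.

### 1.5 Organization of the paper

Section 2 collects general tools. Section 3 states five propositions on the growth of neighbourhoods, from which Section 4 derives the main results. Three lemmas used there are proved in Section 5, and the propositions are proved in the Appendix.

Paths are self-avoiding. The constants $c,C>0$ do not depend on $N$, and **whp** means with probability tending to 1 as $N\to\infty$.

## 2 Review of tools for Poisson random graphs

We use the following three facts.

* *The Mecke equation* [22, Chapter 4]. The expected sum of a non-negative function of the graph over $n$-tuples of distinct Poisson vertices equals the integral, against the $n$-fold intensity, of its expectation with these $n$ vertices added.
* *Uniqueness* [3]. A stationary marked random connection model on $\mathbb R^d$ with finite mean degree has almost surely at most one infinite component if it is irreducible, that is, if two added vertices are connected with positive probability. This applies to the Poisson vertices of $G$, since vertices within distance $A^{-1/d}$ are adjacent with probability at least $1/A$.
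* *Lévy's zero-one law.* If $\mathcal F_n\uparrow\mathcal F$ and $E\in\mathcal F$, then $\mathbb P(E\mid\mathcal F_n)\to\mathbf 1_E$ almost surely.

We also need a case of the BK inequality (compare [12]), and include a proof.

**Lemma 2.1.** *Add distinct vertices $u_0,\dots,u_n$. Let $E_l$ be the event that $u_{l-1}$ and $u_l$ are joined by a path of prescribed length, whose inner vertices are Poisson vertices below a prescribed weight. The probability that $E_1,\dots,E_n$ occur through paths with disjoint sets of inner vertices is at most $\prod_l\mathbb P(E_l)$.*

**Proof.** By monotone convergence we may assume that the intensity $\mu$ is finite. For $t\in[0,1]$, take independent Poisson processes of types $0,1,\dots,n$. Type 0 has intensity $t\mu$ and every other type has intensity $(1-t)\mu$. Let $P(t)$ be the probability that disjoint paths exist, with the $l$-th using only types 0 and $l$. Then $P(1)$ is the probability in question, and $P(0)=\prod_l\mathbb P(E_l)$.

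Let $\Delta_l(v)$ be the probability that the paths exist only after adding $v$ with type $l$. The Margulis–Russo formula [22, Chapter 19] gives
$$P'(t)=\int\Big(\Delta_0(v)-\sum_{l=1}^n\Delta_l(v)\Big)\mu(dv).$$
An added vertex of type 0 is used by just one path, say the $l$-th, and could equally have had type $l$. Hence $P'\le0$. $\square$

## 3 The growth of neighbourhoods

**Proposition 3.1 (Coupling at a fixed radius).** *The graphs $G_N$ can be coupled with independent copies $G^{(1)},G^{(2)}$ of $G$ so that the following holds for every fixed $m$. Whp, the graph balls of radius $m$ around $o_1$ and $o_2$ are disjoint and agree with those in $G^{(1)}$ and $G^{(2)}$, including weights and positions relative to the root.*

We use this coupling from now on, and $\mathbf Y^{(i)}$ refers to $G^{(i)}$. Propositions 3.2, 3.4 and 3.5 hold for both $G_N$ and $G$. In the case of $G$, conditions involving $N$ are omitted.

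### 3.1 Upper bounds on the growth

Define
$$\mathcal K(s)=\{\mathbf y\in(0,\infty)^2:\ \theta\kappa y_{t+1}\ge sy_t\text{ for }t=0,1\},\qquad\mathcal K=\mathcal K(\sigma\vee\theta).$$
Every $\mathbf y\in\mathcal K$ satisfies $y_{t+r_*}=y_t$. Call $\hat\sigma$ *permitted* if $\sigma\le\hat\sigma\le1$ and $\hat\sigma>\theta$. Call $\mathbf y$ *admissible* if $\mathbf y\in\mathcal K(\hat\sigma)$ for some permitted $\hat\sigma$. If $\sigma>\theta$, all of $\mathcal K$ is admissible, and otherwise its interior is. In both cases admissible vectors are dense in $\mathcal K$.

For a non-decreasing sequence $z=(z_t)_{t\ge0}$ and $k\ge1$, let $\mathcal C_k(z)$ be the event that some path $v_0,\dots,v_k$ from a given root, with $v_1,\dots,v_k$ Poisson vertices, satisfies
$$\log w_{v_t}\le z_t\quad(t<k),\qquad\log w_{v_k}>z_k.$$
In $G$, if $k\ge1$ is the first index with $M_k>z_k$, then $\mathcal C_k(z)$ occurs.

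**Proposition 3.2 (Late crossings are rare).** *For every permitted $\hat\sigma$ there are $K,C_0>0$ with the following property. Let $\mathbf y\in\mathcal K(\hat\sigma)$ and $B\ge0$, and define the barrier*
$$z_t=B\vee(\kappa^ty_t-K). \tag{3.1}$$
*If $m\ge0$ and $\kappa^my_m-K\ge B$, then*
$$\mathbb P(\mathcal C_k(z))\le C_0^{m+1}e^{(m-\theta)z_m}\,2^{-k}\qquad\text{for all }k>m.$$

**Proposition 3.3 (No short paths below the barriers).** *Fix admissible $\mathbf y,\mathbf y'$, and fix $B\ge0$ and $\varepsilon\in(0,1)$. Whp there is no path $o_1=v_0,\dots,v_k=o_2$ with $k<D(\mathbf y,\mathbf y',(1-\varepsilon)\log N)$ and*
$$\log w_{v_t}\le B+\big(\kappa^ty_t\wedge\kappa^{k-t}y'_{k-t}\big)\qquad(0\le t\le k).$$

### 3.2 Lower bounds on the growth

A *light* vertex is a Poisson vertex of weight at most 2. Two vertices are *1-linked* if they are adjacent, and *2-linked* if they have a common light neighbour. A vertex $u$ is *rich* if it has at least $w_u/(8A^3)$ light neighbours $v$ with $|x_v-x_u|^d\le w_u/A$.

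Let $\mathcal F_T$ be generated by the subgraph on the roots, any other added vertices, and the Poisson vertices of weight at most $T$, together with their positions and weights.

**Proposition 3.4 (Links to heavier vertices).** *Let $2\le T\le N/(2A)$ and $s_r,s_{r'}>\theta$. Let $u,u'$ be rich vertices of weight at most $T$, possibly equal, and let*
$$S\subset\big\{x:\ |x-x_u|^d\le Tw_u^{s_r}/A,\ \ |x-x_{u'}|^d\le Tw_{u'}^{s_{r'}}/A\big\},$$
*all chosen $\mathcal F_T$-measurably. Given $\mathcal F_T$, with probability at least*
$$1-\exp\big(-c\,\mathrm{vol}(S)\,T^{-1-\theta}\big),$$
*some Poisson vertex in $S\times(T,2T]$ is $r$-linked to $u$ and $r'$-linked to $u'$.*

Put $\chi(w)=\exp\sqrt{\log w}$ and $\psi(w)=\exp\exp\big((\log w)^{1/3}\big)$. For large $w$,
$$\psi(w)+(w')^3\le\psi(w')\qquad\text{whenever }w'\ge w^{(1+g)/2}. \tag{3.2}$$
Call a vertex $u$ of weight $w$ *good* if it is rich and has the following property. For each $r$ with $s_r>\theta$, and each power of two $T$ with
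$$w\le T\le w^{s_r/\theta}/\chi(w),\qquad T^{1+\theta}\chi(w)\le N,$$
the vertex $u$ is $r$-linked to a Poisson vertex $v$ with $T<w_v\le2T$ and $|x_v-x_u|^d\le T^{1+\theta}\chi(w)$.

Let $\mathcal G(t)$ be the event that every Poisson vertex $u$ with $t\le w_u\le N$ and $|x_u|\le\psi(w_u)$ is good.

**Proposition 3.5 (Heavy vertices are good).** *As $t\to\infty$, $\mathbb P(\mathcal G(t))\to1$ uniformly in $N$. In $G$, almost surely $\mathcal G(t)$ holds for all large $t$.*

## 4 Proof of Theorems 1.2, 1.5 and 1.6

### 4.1 Outline of the proof

There are five steps. In Section 4.2 we show that $\kappa^{-k}M_k$ is bounded and almost increasing along each residue class modulo $r_*$, so that it converges there.

In Section 4.3 we exclude an atom at $y>0$. If the limit equals $y$, then $M_k\ge\kappa^ky-O(1)$ infinitely often. Each such occasion gives a fixed chance of making the limit larger than $y$.

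In Sections 4.4 and 4.5 we bound $H_N$ from below and above by values of $D$ at deterministic vectors close to $\mathbf Y^{(1)}$ and $\mathbf Y^{(2)}$. In Section 4.6 the absence of atoms shows that these bounds agree.

### 4.2 Existence of the limits

Apply Proposition 3.2 with $\hat\sigma=\theta\kappa$, $\mathbf y=(y,y)$, $y>K$ and $B=m=0$. It gives
$$\mathbb P(\exists k:\ M_k>\kappa^ky-K)\le\mathbb P(\log w_o>y-K)+C_0e^{-\theta(y-K)}.$$
Letting $y\to\infty$, we obtain
$$\sup_k\kappa^{-k}M_k<\infty\qquad\text{a.s.} \tag{4.1}$$

Next let $X_k=2+\max|x_u|$, the maximum being over the graph ball of radius $k$. For finite $\beta\in(1,\alpha]$ we have $p(x,w,w')\le C(ww')^\beta|x|^{-d\beta}$. By the Mecke equation, the expected number of adjacent Poisson pairs with $|x_v-x_u|>((2+|x_u|)w_uw_v)^b$ is at most
$$C\iiint(ww')^{\beta-\tau}\big((2+|x|)ww'\big)^{-bd(\beta-1)}\,dx\,dw\,dw'.$$
This is finite for large $b$. The root also has finitely many edges. With (4.1) we get $\log X_{k+1}\le b\log X_k+O(\kappa^k)$, and hence
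$$\log\log X_k=O(k)\qquad\text{a.s.} \tag{4.2}$$

The following lemma iterates the definition of a good vertex. It is proved in Section 5.

**Lemma 4.1.** *For $\eta\in(0,1)$ there is $t(\eta)$ such that the following holds on $\mathcal G(t)$, for $t\ge t(\eta)$. Let $u_0$ be a Poisson vertex of weight $w\ge t$ with $|x_{u_0}|\le\psi(w)$. Let $n\ge1$, and let $T\ge w$ be a power of two with*
$$\log T\le(1-\eta)g^n\log w,\qquad T^{1+\theta}\chi(T)\le N.$$
*Then a path of at most $r_*n$ edges, consisting of Poisson vertices of weight at most $2T$, joins $u_0$ to a vertex $u$ with $w_u>T$ and $|x_u-x_{u_0}|^d\le n^dT^{1+\theta}\chi(T)$.*

For every $t$, the region $\{w\ge t,\ |x|\le\psi(w)\}$ has infinite intensity in $G$. By Proposition 3.5 and Lemma 4.1, there is almost surely a Poisson vertex $u_0$ that reaches log-weights of order at least $g^n$ within $r_*n$ steps, for all large $n$. Its component is infinite, so $q>0$ by stationarity and the Mecke equation.

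If the component of $o$ is finite, then $M_k$ is bounded and $\mathbf Y=0$. Suppose it is infinite. Since $o$ has finite degree, uniqueness shows that this component contains $u_0$. Therefore $\liminf_k\kappa^{-k}M_k>0$. By (4.2), for all large $k$,
$$\text{the heaviest vertex }u\text{ within distance }k\text{ is a Poisson vertex with }|x_u|\le\psi(w_u). \tag{4.3}$$
This vertex is thus good for all large $k$, and
$$M_{k+r}\ge(s_r/\theta)M_k-2\sqrt{M_k}\qquad\text{whenever }s_r>\theta. \tag{4.4}$$
Taking $r=r_*$ and using (4.1), we find
$$\kappa^{-k-r_*}M_{k+r_*}\ge\kappa^{-k}M_k-O(\kappa^{-k/2}).$$
A bounded sequence whose downward increments are summable converges. So $\kappa^{-k}M_k$ has a positive finite limit along each residue class modulo $r_*$. Finally, (4.4) with $r=1$ and the inequality $M_{k+1}\ge M_k$ show that
$$\mathbf Y\in\mathcal K\quad\text{whenever}\quad\mathbf Y\ne0. \tag{4.5}$$

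### 4.3 Absence of atoms

Fix $y>0$ and $\iota\in\{0,1\}$. We show that the following events $E$ are null.

* If $r_*=1$, let $E=\{Y_\iota=y\}$, and set $\mathbf y^\eta=(y-\eta,y-\eta)$.
* If $r_*=2$, let $E=\{Y_\iota=y,\ Y_{\iota+1}<y^*\}$, where $(y,y^*)$ lies in the interior of $\mathcal K$. Set $y^\eta_\iota=y-\eta$ and $y^\eta_{\iota+1}=y^*$.

Let us check that this suffices when $r_*=2$. Put $\lambda=\theta\kappa/(\sigma\vee\theta)>1$. By (4.5), $Y_\iota=y$ implies $y/\lambda\le Y_{\iota+1}\le\lambda y$. The case $Y_{\iota+1}<\lambda y$ is covered by the events $E$ with rational $y^*\in(y/\lambda,\lambda y)$. The case $Y_{\iota+1}=\lambda y$ is contained in an event $E$ with $(\iota,y)$ replaced by $(\iota+1,\lambda y)$.

For either value of $r_*$, there is one permitted $\hat\sigma$ with $\mathbf y^\eta\in\mathcal K(\hat\sigma)$ for all small $\eta\ge0$. Let $K$ be its constant from Proposition 3.2.

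*Step 1: almost surely on $E$,*
$$M_k\ge\kappa^ky-K-1\quad\text{for infinitely many }k\equiv\iota\pmod{r_*}. \tag{4.6}$$
If $E$ occurs and (4.6) fails, then for some integer $B$ the event
$$E_B=E\cap\{M_t\le B\vee(\kappa^ty^0_t-K-1)\text{ for all }t\}$$
occurs. Let $z^\eta$ be the barrier (3.1) for $\mathbf y^\eta$ and $B$, with $\eta>0$ small. On $E_B$ we have $M_t\le z_t^\eta$ as long as $\kappa^t\eta\le1$. The barrier is nevertheless crossed eventually, because $Y_\iota>y-\eta$. Proposition 3.2 applies with the same $m$ for all small $\eta$, so
$$\mathbb P(E_B)\le\sum_{k:\,\kappa^k\eta>1}\mathbb P(\mathcal C_k(z^\eta))\le C_B\sum_{k:\,\kappa^k\eta>1}2^{-k},$$
with $C_B$ independent of $\eta$. Letting $\eta\downarrow0$ gives $\mathbb P(E_B)=0$, which proves (4.6).

*Step 2: each occasion in (4.6) gives a fixed chance that $Y_\iota>y$.* For large $k\equiv\iota\pmod{r_*}$, define
$$T_j=T_j(k)=\exp\{(\kappa^ky+1)g^j+j-K-2\},\qquad j\ge0.$$
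Then $T_j\ge T_{j-1}^{(1+g)/2}\ge2T_{j-1}$ for all $j\ge1$, and
$$\log(T_{j-1}^g/T_j)=(g-1)(j-K-2)-g, \tag{4.7}$$
which does not depend on $k$.

Let $U_k\in\mathcal F_{T_1(k)}$ be the event that a path of at most $k$ edges, with all weights at most $T_1$, joins $o$ to a Poisson vertex $u_0$ with $w_{u_0}\ge T_0$ and $|x_{u_0}|\le\psi(T_0)$. On $E$ we have $M_k\sim\kappa^ky$, whereas $\log T_1\sim g\kappa^ky$. By (4.2) and (4.6), almost surely on $E$, infinitely many $U_k$ occur.

On $U_k$ we try to construct $u_1,u_2,\dots$. Suppose that $u_{j-1}$ has been chosen $\mathcal F_{T_j}$-measurably, with weight in $[T_{j-1},T_j]$ and $|x_{u_{j-1}}|\le\psi(T_{j-1})$. If it is not rich, we stop, and then $\mathcal G(T_0)$ fails. Otherwise we apply Proposition 3.4 with $T=T_j$, $u=u'=u_{j-1}$, $r=r'=r_*$ and
$$S=\{x:\ |x-x_{u_{j-1}}|^d\le T_jT_{j-1}^{\theta g}/A\}.$$
By (4.7), with conditional probability at least $1-\exp(-ce^{\theta(g-1)j})$ there is a vertex $u_j\in S\times(T_j,2T_j]$ that is $r_*$-linked to $u_{j-1}$. By (3.2), it satisfies $|x_{u_j}|\le\psi(T_j)$.

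If the construction continues forever, then $M_{k+r_*j}\ge\log T_j$ for all $j$, so that $Y_\iota\ge y+\kappa^{-k}$. Put $F_t=\{Y_\iota>y\}\cup\mathcal G(t)^c$. We have shown that on $U_k$, once $T_0(k)\ge t$,
$$\mathbb P(F_t\mid\mathcal F_{T_1(k)})\ge\prod_{j\ge1}\big(1-\exp(-ce^{\theta(g-1)j})\big)>0.$$
The right-hand side does not depend on $k$. By Lévy's zero-one law, $F_t$ occurs almost surely on $E$, for every integer $t$. Proposition 3.5 now gives $Y_\iota>y$ almost surely on $E$. Hence $\mathbb P(E)=0$, and Theorem 1.5 is proved. $\square$

### 4.4 The lower bound on $H_N$

From here on, $L=\log N$ and $h=L/(1+\theta)$. We claim that for admissible $\mathbf y,\mathbf y'$ and $\varepsilon\in(0,1)$,
$$\mathbb P\big(\mathbf Y^{(1)}<\mathbf y,\ \mathbf Y^{(2)}<\mathbf y',\ H_N<D(\mathbf y,\mathbf y',(1-\varepsilon)L)\big)\to0. \tag{4.8}$$

Let $z,z'$ be the barriers (3.1) for $\mathbf y,\mathbf y'$ with the same $B$. Suppose $\mathbf Y^{(1)}<\mathbf y$ and $\mathbf Y^{(2)}<\mathbf y'$. Outside an event whose probability vanishes as $B\to\infty$, the sequences $(M_t)$ of $G^{(1)}$ and $G^{(2)}$ stay below $z$ and $z'$ forever. For fixed $m$, Proposition 3.1 transfers this to $G_N$ for $t\le m$, up to probability $o(1)$. In particular both roots have log-weight at most $B$, provided $B\ge y_0\vee y_0'$.

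Consider a shortest path between the roots. If, read from either end, it crosses the barrier of that end, then the first crossing is at a Poisson vertex and after time $m$. By Proposition 3.2 this has probability at most $C_B2^{-m}$ for large $m$, uniformly in $N$. Paths that cross neither barrier are handled by Proposition 3.3. Letting $N\to\infty$, then $m\to\infty$, and then $B\to\infty$ proves (4.8).

### 4.5 The upper bound on $H_N$

We claim that for $\mathbf y,\mathbf y'\in\mathcal K$,
$$\mathbb P\big(\mathbf Y^{(1)}>\mathbf y,\ \mathbf Y^{(2)}>\mathbf y',\ H_N>D(\mathbf y,\mathbf y',L)\big)\to0. \tag{4.9}$$
We use the following lemma, proved in Section 5.

**Lemma 4.2.** *Fix $\mathbf y\in\mathcal K$ and $\zeta>0$. Let $i=i_N\in\mathbb Z$ and $\ell=\ell_N$ satisfy*
$$\zeta h\le\ell\le\kappa^iy_i\wedge(1-\zeta)h.$$
*Whp, if $\mathbf Y^{(1)}>\mathbf y$, then a path of at most $i$ edges, with all weights at most $e^\ell$, joins $o_1$ to a rich vertex $u$ with $w_u>e^\ell/4$ and $|x_u-x_{o_1}|^d\le N\log N$. The same holds for $o_2$ and $\mathbf Y^{(2)}$.*

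It suffices to prove (4.9) on the event $\{\mathbf Y^{(1)}>(1+\eta)^2\mathbf y,\ \mathbf Y^{(2)}>(1+\eta)^2\mathbf y'\}$, for each fixed $\eta\in(0,g-1)$.

Let $(i,j,r)$ attain $D(\mathbf y,\mathbf y',L)$, and write $a=\kappa^iy_i\wedge h$ and $a'=\kappa^jy'_j\wedge h$. By symmetry assume $a\ge a'$. Then $a+s_ra'>L$, so $s_r>\theta$ and $s_ra'>\theta h$. Set
$$\ell=(1+\eta)a\wedge(1-\zeta)h,\qquad\ell'=(1+\eta)a'\wedge(1-\zeta)h.$$
Distinguish whether the truncation affects neither number, only $\ell$, or both. This gives
$$\ell+s_r\ell'\ge\min\{(1+\eta)L,\ L+(\eta\theta-\zeta)h,\ (1+s_r)(1-\zeta)h\}\ge(1+\zeta)L \tag{4.10}$$
for a small enough $\zeta>0$ that does not depend on $N$. We may also assume $\ell\ge\ell'\ge\theta h$ and $\zeta\le\theta/g$.

Apply Lemma 4.2 to $o_1$ with vector $(1+\eta)^2\mathbf y$, index $i-r_*$ and level $(1+\eta)\ell/g$. This is allowed because $\kappa^{i-r_*}y_{i-r_*}=\kappa^iy_i/g$. Apply it to $o_2$ with vector $(1+\eta)^2\mathbf y'$, index $j$ and level $\ell'$. With $T=e^\ell$, we obtain rich vertices $u,u'$ of weight at most $T$ such that
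$$Tw_u^{s_{r_*}}\ge\tfrac14T^{1+\theta+\eta\theta},\qquad Tw_{u'}^{s_r}\ge\tfrac14N^{1+\zeta},$$
where the second bound is (4.10). The paths to them only use weights at most $T$, so $u,u'$ can be chosen $\mathcal F_T$-measurably.

Let $S=\{x:|x-x_u|^d\le T^{1+\theta}\log N\}$. Since $T^{1+\theta}\le N^{1-\zeta}$, its volume is at least $T^{1+\theta}\log N$, and its points satisfy $|x-x_{u'}|^d\le N^{1+o(1)}$. So Proposition 3.4 applies for large $N$. Whp it gives a vertex that is $r_*$-linked to $u$ and $r$-linked to $u'$. Hence
$$H_N\le(i-r_*)+r_*+r+j=D(\mathbf y,\mathbf y',L),$$
which proves (4.9).

### 4.6 Evaluating the limit

Let $\Omega_+$ be the event that $\mathbf Y^{(1)}$ and $\mathbf Y^{(2)}$ are both non-zero. It has probability $q^2$. Our last lemma is also proved in Section 5.

**Lemma 4.3.** *Fix $L_0>0$. Almost surely on $\Omega_+$, the function $D$ is constant in a neighbourhood of $(\mathbf Y^{(1)},\mathbf Y^{(2)},L_0)$.*

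**Proof of Theorems 1.2 and 1.6.** Outside $\Omega_+$, one of the two limiting components is finite. By Proposition 3.1, $\mathbb P(\Omega_+^c\cap\{H_N<\infty\})\to0$.

It is enough to prove (1.4) along subsequences on which $\omega_N\to\omega$. Fix a countable dense set of admissible vectors. Use Lemma 4.3 with $L_0=\kappa^{2\omega}$, together with (1.6) and (4.5). Almost surely on $\Omega_+$, there are a rational $\varepsilon>0$ and vectors in that set with
$$\underline{\mathbf y}<\mathbf Y^{(1)}<\overline{\mathbf y},\qquad\underline{\mathbf y}'<\mathbf Y^{(2)}<\overline{\mathbf y}', \tag{4.11}$$
such that, for all large $N$ in the subsequence,
$$D(\overline{\mathbf y},\overline{\mathbf y}',(1-\varepsilon)L)=D(\underline{\mathbf y},\underline{\mathbf y}',L). \tag{4.12}$$
Fix one of the countably many choices satisfying (4.12). On the event (4.11), monotonicity shows that the common value in (4.12) is $D(\mathbf Y^{(1)},\mathbf Y^{(2)},L)$. By (4.8) and (4.9) it also equals $H_N$, up to probability $o(1)$. Finitely many of these events cover $\Omega_+$ up to arbitrarily small probability, so (1.4) follows.

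Finally, (1.6) gives
$$D(\mathbf Y^{(1)},\mathbf Y^{(2)},\log N)=4t_N+D(\mathbf Y^{(1)},\mathbf Y^{(2)},\kappa^{2\omega_N}).$$
Conditioning on finiteness yields Theorem 1.2, with the laws stated in Theorem 1.6. $\square$

**Proof of Corollary 1.3.** By Lemma 4.3 the law of $R_\omega$ is continuous in $\omega$, which gives the first assertion. Every $\omega\in[0,1]$ is a limit point of $\omega_N$. If $H_N-c_N$ converged, each $R_\omega$ would therefore have the law of $R_0+n(\omega)$ for an integer $n(\omega)$. Continuity forces $n$ to be constant, whereas $n(0)=0$ and $n(1)=4$ by (1.6). $\square$

**Proof of Corollary 1.4.** Part (i) follows from (1.4) and $R_0\le R_\omega\le R_0+4$. For (ii), take $\sigma'\in(\theta,1]$, with kernel $J'$. Then $G_N$ can be realised as a subgraph of the model with connection function $1\wedge A\rho_\alpha(|x|^d/(AJ'))$. That model has growth rate $\sigma'/\theta$. Apply (i) to it and let $\sigma'\downarrow\theta$. $\square$

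**Remark 4.4 (Exactly $N$ vertices).** Suppose that $f_N$ is a probability density and that the graph has $N$ independent vertices on the torus. Then Theorem 1.2 and its corollaries hold for two uniformly chosen vertices.

Indeed, their separation whp satisfies $N/\log N\le|x|^d\le N$. Our results are uniform in this range, since they hold for every sequence $x_N$ in it. Moreover, $\mathbb P(H_N\le k)$ and $\mathbb P(H_N<\infty)$ increase with the number of other vertices. Whp $N-2$ lies between Poisson variables with means $(1\pm N^{-1/3})N$, and both Poisson models satisfy Assumption 1.1 with the same limit $G$.

## 5 Proofs of Lemmas 4.1, 4.2 and 4.3

**Proof of Lemma 4.1.** Suppose we have reached a good vertex $u_j$ with weight $w_j\le T$ and $|x_{u_j}|\le\psi(w_j)$. Let $T_j$ be the largest power of two not exceeding $w_j^g/\chi(w_j)$. For large $t$ we have $T_j\ge w_j^{(1+g)/2}$.

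If $T_j\ge T$, we use the goodness of $u_j$ with $r_*$ and $T$ to obtain $u$, and stop. Otherwise we use it with $T_j$, and obtain $u_{j+1}$ with $T_j<w_{j+1}\le2T_j\le T$. By (3.2), $|x_{u_{j+1}}|\le\psi(w_{j+1})$, so $u_{j+1}$ is good.

Along this sequence,
$$\log T_j\ge g\log w_j\,\big(1-2(\log w_j)^{-1/2}\big),\qquad\log w_j\ge\Big(\frac{1+g}2\Big)^j\log t.$$
For large $t$, the product of all the factors $1-2(\log w_j)^{-1/2}$ is at least $1-\eta$. Thus $\log T_j\ge(1-\eta)g^{j+1}\log w$, and we stop after at most $n$ links. Each link moves the position by at most $(T^{1+\theta}\chi(T))^{1/d}$. $\square$

**Proof of Lemma 4.2.** By translation invariance it suffices to treat $o_1$. We may take $i$ minimal subject to $\ell\le\kappa^iy_i$. Then $i\to\infty$ and $i=O(\log\log N)$.

Choose $\eta$ small, then $t\ge t(\eta)$ large, and then $m$ large. By Theorem 1.5, (4.3) and Propositions 3.1 and 3.5, the following hold in $G_N$ on $\{\mathbf Y^{(1)}>\mathbf y\}$, apart from an event of arbitrarily small probability for large $N$:

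* The event $\mathcal G(t)$ occurs.
* For $k\in\{m,m+1\}$, the heaviest vertex $u_0$ within distance $k$ of $o_1$ is a Poisson vertex whose weight $w$ satisfies
$$t\le w\le\log N,\qquad(1-\eta)\log w\ge\kappa^ky_k,\qquad|x_{u_0}|\le\psi(w)\wedge\log N.$$

Take $k\equiv i\pmod 2$ and $n=(i-k)/r_*$, and let $T$ be the power of two in $(e^\ell/4,e^\ell/2]$. Then
$$\log T\le\kappa^iy_i\le(1-\eta)g^n\log w,\qquad T^{1+\theta}\chi(T)\le N^{1-\zeta+o(1)}.$$
Lemma 4.1 continues the path from $o_1$ to $u_0$ to a vertex $u$ with $T<w_u\le2T$, within $i$ steps in total. For large $N$ we have $|x_u|^d\le N\log N$. As $w_u$ is at least a fixed power of $N$, this implies $|x_u|\le\psi(w_u)$. So $u$ is good, and in particular rich. $\square$

**Proof of Lemma 4.3.** By (1.5), the indices $i,j$ of feasible triples are bounded below, locally uniformly in the arguments of $D$. Near a given point, only finitely many triples can therefore affect $D$. It follows that $D$ is locally constant unless the two sides of (1.2) are equal for some triple with $s_r>\theta$.

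Fix such a triple, and write $h_0=L_0/(1+\theta)$. Since $\Phi_r(h_0,h_0)>L_0$, equality requires one argument to be below $h_0$, say $\kappa^iY_i^{(1)}<h_0$. The function $\Phi_r$ is strictly increasing in each argument. Given $\mathbf Y^{(2)}$, at most one such value of $Y_i^{(1)}$ gives equality. By independence and Theorem 1.5 this has probability zero. There are only countably many triples. $\square$

## A Appendix: Proof of Propositions 3.1–3.5

### A.1 Proof of Proposition 3.1

Let $W_R=\{(x,w):|x|\le R,\ w\le R\}$. For fixed $R$ and large $N$, the translates of $W_R$ to the two roots are disjoint, so the rooted graphs inside them are independent. By Assumption 1.1(c) and dominated convergence, each converges in total variation to the restriction of $G$ to $W_R$. We can therefore choose $R_N\to\infty$ slowly, and a coupling under which the restrictions to $W_{R_N}$ agree whp at both roots.

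Now fix $R$. Neighbours of a vertex of weight at most $R$, with displacement $x$ and weight $w$, have intensity at most $Cw^{-\tau}\rho_\alpha(|x|^d/(ARw))$. This is integrable and does not depend on $N$. So whp no edge joins $W_R$ to a Poisson vertex outside $W_{R_N}$, at either root and in any of the coupled graphs. Whp no edge joins $W_R$ to the other root either, since $|x_N|\to\infty$.

For large $R$, the balls of radius $m$ in $G^{(1)}$ and $G^{(2)}$ lie in $W_R$ with probability close to 1. On these events the balls agree with those in $G_N$, and the latter are disjoint. $\square$

### A.2 Paths through lighter vertices

Fix a permitted $\hat\sigma$; constants may now depend on it. Put $\beta=\alpha\wedge(1/\theta)>1$ and
$$\delta_1=\hat\sigma-\theta>0,\qquad\delta_2=1/\beta-\theta\ge0,$$
$$\Lambda_k=\max\{i\delta_1+j\delta_2:\ i,j\in\mathbb N_0,\ i+2j=k\}.$$
The sequence $\Lambda$ is superadditive, $\Lambda_k\ge\delta_1$ for $k\ge1$, and $\beta(\theta+\Lambda_k)\ge1$ for $k\ge2$.

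For $a,b>0$ we have $\int\rho_\beta(|y|^d/a)\,dy\le Ca$. Since $|y|$ or $|x-y|$ is at least $|x|/2$, it follows that
$$\int\rho_\beta(|y|^d/a)\,\rho_\beta(|x-y|^d/b)\,dy\le C(ab^\beta+a^\beta b)|x|^{-d\beta}. \tag{A.1}$$

Add two vertices $u=(x,w)$ and $v=(x',w')$ with $w\le w'$. Let $Q_k(u,v)$ be the probability that they are joined by a path of $k$ edges whose inner vertices are Poisson vertices of weight less than $w$.

**Lemma A.1.** *For all $k\ge1$,*
$$Q_k(u,v)\le\rho_\beta\Big(\frac{|x-x'|^d}{C^kw'w^{\theta+\Lambda_k}}\Big).$$

**Proof.** We prove the bound by induction, with $b_k^{1/\beta}$ in place of $C^k$, where
$$b_k=C'\sum_{j=1}^{k-1}b_jb_{k-j}$$
and $b_1,C'\ge1$ are large. This is the Catalan recursion, so $b_k\le(4C'b_1)^k$. The case $k=1$ is Assumption 1.1(b).

For $k\ge2$, split the path at its heaviest inner vertex, which has index $j$ and weight $t<w$. By the Mecke equation, Lemma 2.1, the induction hypothesis and (A.1),
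$$Q_k(u,v)\le\frac{C}{|x-x'|^{d\beta}}\sum_{j=1}^{k-1}b_jb_{k-j}\int_1^wt^{-2-\theta}(\phi\phi'^\beta+\phi^\beta\phi')\,dt,$$
where $\phi=wt^{\theta+\Lambda_j}$ and $\phi'=w't^{\theta+\Lambda_{k-j}}$.

Put $\gamma=\beta(\theta+\Lambda_k)\ge1$ and $\varepsilon=(\beta-1)\delta_1>0$. By superadditivity, and since $w^\beta w'\le ww'^\beta$, both $\phi\phi'^\beta$ and $\phi^\beta\phi'$ are at most $ww'^\beta t^{\theta+\gamma-\varepsilon}$. The integral is therefore at most
$$2ww'^\beta\int_1^wt^{\gamma-1}\,t^{-1-\varepsilon}\,dt\le\frac2\varepsilon\,w'^\beta w^\gamma.$$
For large $C'$ we obtain $Q_k(u,v)\le b_k\big(w'w^{\theta+\Lambda_k}\big)^\beta|x-x'|^{-d\beta}$. Together with $Q_k\le1$, this completes the induction. $\square$

### A.3 Proof of Propositions 3.2 and 3.3

The *skeleton* of a path $v_0,\dots,v_k$ consists of the vertices that are heavier than all earlier ones, or heavier than all later ones. Let $0=t_0<\dots<t_n=k$ be their indices, and put $k_l=t_l-t_{l-1}$.

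Weights along the skeleton increase up to the heaviest vertex and then decrease. Between two consecutive skeleton vertices, all vertices are lighter than both. Apply the Mecke equation to the skeleton, and Lemma 2.1 to the pieces between. The probability that a path with given skeleton indices exists is then at most the integral of
$$\prod_{l=1}^n\rho_\beta\big(|x_{v_{t_l}}-x_{v_{t_{l-1}}}|^d/\phi_l\big),\qquad\phi_l=C^{k_l}\,\overline w_l\,\underline w_l^{\,\theta+\Lambda_{k_l}}, \tag{A.2}$$
where $\overline w_l\ge\underline w_l$ are the weights at the ends of step $l$. All weights, including those of the roots, are integrated against at most $Cw^{-2-\theta}dw$. There are at most $4^k$ choices for the skeleton indices and the index of the heaviest vertex.

Each skeleton vertex other than the heaviest is the lighter end of exactly one step $l$, and the heavier end of at most one. If its log-weight is at most $z$, then its contribution to the integral of $\prod_l\phi_l$ is at most
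$$C\int_1^{e^z}w^{-2-\theta}\,w^{1+\theta+\Lambda_{k_l}}\,dw\le C\delta_1^{-1}e^{\Lambda_{k_l}z}. \tag{A.3}$$

To *refine* a step of length $k_l$ means to divide it into steps of lengths $r\in\{1,2\}$ that attain the maximum defining $\Lambda_{k_l}$. By maximality, each resulting step has $\delta_r\ge r\delta_1$.

Finally, let $\mathbf y\in\mathcal K(\hat\sigma)$ and $a_t=\kappa^ty_t$. Then $a_t$ is increasing, and
$$\delta_ra_t\le\theta(a_{t+r}-a_t),\qquad r=1,2. \tag{A.4}$$
For $r=1$ this is the definition of $\mathcal K(\hat\sigma)$. For $r=2$ it follows from $1/\beta\le\theta\kappa^2$.

**Proof of Proposition 3.2.** The last vertex of a path in $\mathcal C_k(z)$ is its heaviest. Integrating (A.2) over the positions gives at most $\prod_lC\phi_l$. The last weight contributes
$$C\int_{e^{z_k}}^\infty w^{-1-\theta}\,dw\le Ce^{-\theta z_k}.$$
Use (A.3) for the other weights and refine all steps. Since $z$ is non-decreasing, we obtain, for some $C_1\ge1$,
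$$\mathbb P(\mathcal C_k(z))\le C_1^k\max\exp\Big\{\sum\delta_rz_t-\theta z_k\Big\}.$$
The maximum is over refined partitions of $[0,k]$, and the sum is over their steps $[t,t+r]$.

The steps with $t<m$ contribute at most $mz_m$. For $t\ge m$ we have $z_t=a_t-K$, so (A.4) gives
$$\delta_rz_t\le\theta(z_{t+r}-z_t)-rK\delta_1.$$
These steps cover $[m,k]$ or $[m+1,k]$. Their total contribution is thus at most $\theta(z_k-z_m)-K\delta_1(k-m-1)$. The proposition follows with $K=\delta_1^{-1}\log(2C_1)$ and $C_0=2C_1$. $\square$

**Proof of Proposition 3.3.** Choose a permitted $\hat\sigma\le(\sigma\vee\theta)+\varepsilon/2$ with $\mathbf y,\mathbf y'\in\mathcal K(\hat\sigma)$. Write $L'=(1-\varepsilon)L$ and $h'=L'/(1+\theta)$. Fix $k<D(\mathbf y,\mathbf y',L')$, and note that $k=O(\log\log N)$ by (1.6). Put
$$a_t=\kappa^ty_t,\qquad a'_t=\kappa^ty'_t,\qquad c_t=a_t\wedge a'_{k-t}.$$

Some skeleton step has spatial length at least $|x_N|/k$. Using $\rho_\beta(t)\le1/t$, bound its factor in (A.2) by $k^d\phi_l/|x_N|^d$. Then integrate the other factors over the positions. If the heaviest vertex has log-weight at most $z$, it contributes at most
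$$C\int_1^{e^z}w^{-2-\theta}\,w^2\,dw\le Ce^{(1-\theta)z}.$$
The lighter end of step $l$ has log-weight at most $B+(c_{t_{l-1}}\wedge c_{t_l})$, and we apply (A.3) to it.

The sequence $c_t$ first increases and then decreases. Inside a step it is therefore at least the smaller of its two end values, so refining can only increase our bound. Hence a path of length $k$ as in the proposition exists with probability at most
$$C^k|x_N|^{-d}\max e^{\mathcal E},\qquad\mathcal E=(1-\theta)\max_lc_{t_l}+\sum\delta_r(c_t\wedge c_{t+r}). \tag{A.5}$$
Here the outer maximum is over refined partitions $(t_l)$, the sum is over their steps $[t,t+r]$, and $C$ may depend on $B$. It remains to show that $\mathcal E\le(1-\varepsilon/2)L$ for large $N$.

First, $c_t\le h'$ for all $t$. Otherwise $a_t>h'$ and $a'_{k-t}>h'$. Since $s_{r_*}a'_{k-t-r_*}=\theta a'_{k-t}$, we would get
$$\Phi_{r_*}(h',\ a'_{k-t-r_*}\wedge h')=h'+\min\{\theta a'_{k-t},\ s_{r_*}h'\}>L'.$$
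So $(t,k-t-r_*,r_*)$ would be feasible for $L'$, contradicting the choice of $k$.

If $a_0>a'_k$ or $a_k\le a'_0$, then every $c_t$ is at most $a_0\vee a'_0$, and $\mathcal E=O(k)$. Otherwise the partition has a step $[i,k-j]$, of length $r$, such that $c_t=a_t$ for $t\le i$ and $c_t=a'_{k-t}$ for $t\ge k-j$. By (A.4), the terms of the sum to the left of this step add up to at most $\theta a_i$, and those to the right to at most $\theta a'_j$. Therefore
$$\begin{aligned}\mathcal E&\le(1-\theta)(a_i\vee a'_j)+\theta(a_i+a'_j)+\delta_r(a_i\wedge a'_j)\\&=(a_i\vee a'_j)+(\theta+\delta_r)(a_i\wedge a'_j).\end{aligned}$$

We know that $a_i,a'_j\le h'$. As $i+j+r=k$, the triple $(i,j,r)$ is not feasible for $L'$. These two facts give
$$(a_i\vee a'_j)+(s_r\vee\theta)(a_i\wedge a'_j)\le L'.$$
Since $\theta+\delta_r\le(s_r\vee\theta)+\varepsilon/2$, we conclude that $\mathcal E\le(1-\varepsilon/2)L$. So (A.5) is at most $N^{-\varepsilon/2+o(1)}$. Summing over the $O(\log\log N)$ values of $k$ finishes the proof. $\square$

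### A.4 Proof of Propositions 3.4 and 3.5

**Proof of Proposition 3.4.** Given $\mathcal F_T$, the Poisson vertices in $S\times(T,2T]$ form a Poisson process of total intensity at least $c\,\mathrm{vol}(S)T^{-1-\theta}$. Their edges to the revealed vertices are drawn independently. Let $v$ be one of them.

If $r=1$, then $J(w_u,w_v)\ge Tw_u^\sigma$, so $v$ is adjacent to $u$ with probability at least $1/A$.

If $r=2$, then $\alpha<\infty$. Each light neighbour $v'$ counted in the richness of $u$ satisfies $|x_v-x_{v'}|^d\le2^dTw_u^{1/\alpha}/A$, and $J(w_v,w_{v'})\ge T$. So it is adjacent to $v$ with probability at least $c/w_u$. There are at least $w_u/(8A^3)$ such neighbours, and hence $v$ is 2-linked to $u$ with probability bounded below.

The same bounds hold for $u'$ and $r'$. Both events are increasing in the edges at $v$, so by Harris' inequality their intersection has probability bounded below. Poisson thinning gives the claim. $\square$

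**Proof of Proposition 3.5.** Add a vertex $u$ of large weight $w\le N$. The number of its light neighbours $v$ with $|x_v-x_u|^d\le w/A$ is Poisson with mean at least $w/(4A^3)$. So $u$ fails to be rich with probability at most $e^{-cw}$.

The definition of a good vertex involves $O(\log w)$ pairs $(r,T)$. For each of them, apply Proposition 3.4 with $u'=u$, $r'=r$ and
$$S=\{x:\ |x-x_u|^d\le T^{1+\theta}\chi(w)^\theta/A\}.$$
This is allowed because $T^\theta\chi(w)^\theta\le w^{s_r}$ and $T^{1+\theta}\chi(w)\le N$. Hence $u$ is not good with probability at most
$$\pi(w)=e^{-cw}+C(\log w)\exp\big(-c\chi(w)^\theta\big).$$
By the Mecke equation, for large $t$,
$$\mathbb P(\mathcal G(t)^c)\le C\int_t^\infty\psi(w)^d\,\pi(w)\,w^{-\tau}\,dw.$$
Since $\log\psi(w)=o(\chi(w)^\theta)$, this tends to zero as $t\to\infty$, uniformly in $N$. The events $\mathcal G(t)$ increase with $t$, which gives the almost sure statement. $\square$
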